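# How Much a Machine Can Learn from an Energy Spectrum: The 1/8 and 9/8 Laws for the Kernel Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a convolutional neural network of kernel width $Q$ can tell thermal (Wigner–Dyson) from localized (Poisson) level statistics in a single spectrum. The error decays exponentially with the number of levels. For every Dyson index $\beta>0$, we prove that the best exponent at width $Q$ falls short of the best exponent of any classifier by $(1+o(1))/(8Q)$ for unfolded spectra. For raw spectra with unknown density of states, the shortfall is $(1+o(1))\,9/(8Q)$. In the unfolded case the optimum is approached by one layer whose filters are the higher-order level spacings, with explicit weights.

## 1. Introduction

The thermal and many-body localized phases of a disordered system can be recognized from the energy spectrum. Thermal levels repel like the eigenvalues of a random matrix, whereas localized levels are close to independent. The usual diagnostics are level spacings and their ratios [1].

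Kausar, Rao and Wan [2] trained a convolutional neural network (CNN) on spectra of a random spin chain and inspected its filters. At width 2 the filters selected the nearest-neighbour spacing. At width 3 they selected the nearest and next-nearest spacings with about equal weights, and the accuracy rose from 70% to 82%.

Higher-order spacings have been studied in detail, from the classical relation between the orthogonal and symplectic ensembles [3] to general surmises [4] and their recent correction [5]. Level interactions of finite range have served as models of intermediate statistics [6]. On the learning side, optimal predictors have been derived for networks of unlimited capacity [7], and numerical work shows that a finite receptive field can miss long-range order [8]. To our knowledge, none of these works determines the best filters of a given width, their performance, or the cost of not unfolding.

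Here we answer these questions for large width, within the standard random-matrix description of the two phases. With $\mathcal D_\beta$ the best error exponent of any classifier, we prove

$$
\mathcal D_\beta-\mathcal D(Q)\sim\frac1{8Q},\qquad 
\mathcal D_\beta-\mathcal D^{\rm raw}(Q)\sim\frac9{8Q}.
$$

No choice of depth, number of filters or activation does better. In particular, the bounds apply to averaged diagnostics built from $Q$ consecutive levels, such as mean spacing ratios of any order.

The constants have a Gaussian precedent. For fractionally integrated noise of order $d$, prediction from $n$ past values has relative excess error $d^2/n$ [9]. Half of this, at $d=-1/2$ and $d=-3/2$, gives our constants. Related universal logarithms have been proposed for the Shannon information of critical chains [10]. Level spacings are not Gaussian, and the main task is to show that their microscopic structure contributes only $o(1/Q)$. For this we use the convexity of the log-gas in gap variables, as in [11].

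## 2. Models and Methods

An unfolded spectrum is a sequence $0=x_0<\dots<x_N=N$. Its gaps $s_j=x_j-x_{j-1}$ are extended periodically. The $k$th-order spacings are $S_{i,k}=s_i+\dots+s_{i+k-1}$, and $S_k=S_{1,k}$.

The localized phase is modelled by the uniform law $P_0$ on the simplex $\sum_j s_j=N$. This is the law of $N$ independent exponential variables divided by their mean. The thermal phase is modelled by the circular ensemble $P_\beta$, whose density relative to $P_0$ is proportional to $\prod_{i<j}|z_i-z_j|^\beta$, with $z_j=e^{2\pi ix_j/N}$. A raw spectrum is $E_j=N\Phi(x_j/N)$, where $\Phi\in C^2[0,1]$ is unknown and $\Phi'>0$.

Put $V(u)=u-1-\log u\ge0$ and

$$
A_k=-\sum_{i=1}^N\log\frac{S_{i,k}}k=\sum_{i=1}^N V\Big(\frac{S_{i,k}}k\Big).
$$

Two levels at distance $S=S_{i,k}<N$ are joined, in the periodic spectrum, by the spacings $S+mN$ and $N-S+mN$ for $m\ge0$. By Euler's product for the sine, these contribute $-\log[\sin(\pi S/N)/\sin(\pi k/N)]$ to $\sum_kA_k$. Equally spaced levels have $\prod_{i<j}|z_i-z_j|=N^{N/2}$, so

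$$
H:=\sum_{k\ge1}A_k=\frac N2\log N-\sum_{i<j}\log|z_i-z_j|. \tag{1}
$$

Thus $dP_b/dP_0=e^{-bH}/Z_N(b)$. Dyson's integral [12] gives

$$
Z_N(b)=\frac{\Gamma(1+bN/2)}{N^{bN/2}\,\Gamma(1+b/2)^N},\qquad 
\frac{\log Z_N(b)}N\to p(b)=\frac b2\log\frac b2-\frac b2-\log\Gamma\Big(1+\frac b2\Big). \tag{2}
$$

The function $p$ is smooth with $p''>0$, and $H/N\to e(b):=-p'(b)$ in $P_b$-probability. The relative entropies per level of $P_b$ with respect to $P_0$ and $P_\beta$ tend to

$$
d_0(b)=-p(b)-be(b),\qquad d_\beta(b)=p(\beta)-p(b)+(\beta-b)e(b).
$$

A **network of width $Q=q+1$** computes the logit

$$
T=\frac1N\sum_{i=1}^N g(i/N;\,s_i,\dots,s_{i+q-1}),
$$

with the raw gaps in place of the $s_j$ if the input is raw. Here $g$ is continuous on $[0,1]\times(0,\infty)^q$, is independent of $N$, and is bounded in modulus by a polynomial in $\sum_jV(s_j)$. This covers CNNs with a receptive field of $Q$ levels and a linear, possibly position-dependent, read-out. The first-layer filters are taken to sum to zero, as the trained filters of [2] do after normalization.

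The output is correct if $T\ge1$ for a thermal spectrum and $T\le-1$ for a localized one. The value 1 is immaterial, since $g$ can be rescaled. The error exponents are

$$
a_0=\liminf_N -\tfrac1N\log P_0(T>-1),\qquad a_\beta=\liminf_N-\tfrac1N\log P_\beta(T<1).
$$

We study three suprema over networks of width $Q$:

- $\mathcal D(Q)=\sup a_0$, subject to $P_\beta(T<1)\to0$.
- $\mathcal D^{\rm raw}(Q)=\sup\inf_\Phi a_0$, subject to the same condition for every $\Phi$.
- $\mathcal C(Q)=\sup\min(a_0,a_\beta)$, for unfolded input.

As $N\to\infty$, the gaps under $P_b$ converge to the stationary gap sequence $\nu_b$ of the Sine$_b$ process [13]. Their finite marginals are log-concave with bounded densities (Appendix A). The densities therefore converge almost everywhere under a common exponential bound [14]. Hence the entropies and moments of finitely many gaps or log-ratios converge, and estimates uniform in $N$ pass to $\nu_b$.

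Write $\mathrm{Ent}$ for differential entropy. Under $\nu_b$, set

$$
L_n=\mathrm{Ent}(s_1,\dots,s_n),\qquad h_n=L_n-L_{n-1},\qquad h=1-d_0(b).
$$

By stationarity $h_n$ is non-increasing, and $h_1\le1$ because the mean gap is 1. Both facts also hold at finite $N$, where the total entropy is $Nh+o(N)$. Consequently $h_n\ge h$ for all $n$.

## 3. CNN Performance Results

### 3.1 Filters of unlimited width

By (1), the exact log-likelihood ratio is itself a convolution layer. Its filters are the spacings of all orders, its activation is the logarithm, and its weights are equal. This is consistent with the equal weights found at width 3 in [2].

**Proposition 1.** *For unrestricted classifiers, the suprema corresponding to $\mathcal D(Q)$ and $\mathcal C(Q)$ are*

$$
\mathcal D_\beta=d_0(\beta)=\frac\beta2+\log\Gamma\Big(1+\frac\beta2\Big)-\frac\beta2\,\frac{\Gamma'}{\Gamma}\Big(1+\frac\beta2\Big),\qquad \mathcal C_\beta=d_0(b_*),
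$$

*where $b_*\in(0,\beta)$ is the unique solution of $d_0(b_*)=d_\beta(b_*)$.*

*Proof.* This is the Stein–Chernoff argument [15]. The log-likelihood ratios are affine in $H$, and $H/N$ concentrates. So any events $\mathcal E_N$ whose $P_b$-probability stays away from zero satisfy

$$
P_0(\mathcal E_N)\ge e^{-Nd_0(b)-o(N)},\qquad P_\beta(\mathcal E_N)\ge e^{-Nd_\beta(b)-o(N)}. \tag{3}
$$

Taking $b=\beta$ and $b=b_*$ gives the upper bounds. Thresholding $H/N$ just above $e(\beta)$, or at $e(b_*)$, gives the lower bounds by Markov's inequality and (2). ∎

For the orthogonal class, $\mathcal D_1\approx0.361$ and $\mathcal C_1\approx0.148$. For the unitary class, $\mathcal D_2$ is Euler's constant.

### 3.2 Filters whose kernel width is Q

A **profile** is a function $w$ of bounded variation on $(0,1]$ such that $\inf w>0$, $w=1$ near $0$, and $\int_0^1(w-1)t^{-2}dt=1$. We set $w=0$ for $t>1$ and define

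$$
G=\sum_{k=1}^q w(k/q)A_k,\qquad R=H-G,\qquad y(x)=\frac2{\pi|x|}\int_0^1w(t)\frac{1-\cos xt}{t^2}\,dt .
$$

An affine function of $G/N$ is a one-layer network of width $Q$.

**Theorem 1.** *For every $\beta>0$, as $Q=q+1\to\infty$,*

$$
\mathcal D_\beta-\mathcal D(Q)\sim\frac1{8Q},\qquad h_q-h\sim\frac1{8q}. \tag{4}
$$

*The constant $1/8$ is approached by the networks $G$ whose weights approach*

$$
w_*(k/q),\qquad w_*(t)=\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{\cos^2\theta+t^2\sin^2\theta}}, \tag{5}
$$

*together with an additional total weight $\pi q/2$ on the longest spacings.*

The function $w_*$ decreases only from $1$ to $\pi/4$. The optimal weights are thus nearly equal, except at the edge of the window.

The proof uses three lemmas. Write $\bar g=\int_0^1g(t;\cdot)\,dt$. The logit is bounded in $L^2(P_b)$, and its mean tends to $\nu_b(\bar g)$. Hence $P_b(T<1)\to0$ implies $\nu_b(\bar g)\ge1$.

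**Lemma 1.** *Let $\nu$ be a stationary law of gaps with mean one, finite block entropies, and all moments of $V(s_1)$ finite. If $\nu(\bar g)\ge1$, then $a_0\le1-\mathrm{Ent}_\nu(s_q\,|\,s_1,\dots,s_{q-1})$.*

*Proof.* Mix the $q$-gap marginal of $\nu$, with a small weight $\theta$, with the law of $q$ independent unit exponentials. The mixture has a positive density and gives $\bar g$ a positive mean. It is the marginal of a stationary ergodic Markov chain of order $q-1$.

Sample $N$ gaps from this chain and divide them by their mean. The ergodic theorem shows that $T>-1$ with probability tending to one. By concavity of conditional entropy, the relative entropy of the sample with respect to independent exponentials is at most

$$
N\big[1-(1-\theta)\,\mathrm{Ent}_\nu(s_q\,|\,s_1,\dots,s_{q-1})-\theta\big]+O(1).
$$

By the data-processing inequality, this bounds $-(1-o(1))\log P_0(T>-1)-\log2$ from above. Now let $\theta\to0$. ∎

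**Lemma 2.** *Under $\nu_b$, we have $h_q-h\ge(1-o(1))/(8q)$, uniformly for $b$ in compact subsets of $(0,\infty)$.*

**Lemma 3.** *Let $w$ be a profile. Let $u\le b$ satisfy $\inf_{0<t\le1}[b-u(1-w(t))]>0$. As $N\to\infty$ and then $q\to\infty$, in the sense of both upper and lower limits,*

$$
\frac qN\,\mathbb E_bR\to\frac1{4\pi b}\int_{\mathbb R}(1-y)\,dx,\qquad 
\frac qN\log\mathbb E_be^{uR}\to-\frac1{4\pi}\int_{\mathbb R}\log\Big(1-\frac ub(1-y)\Big)dx .
$$

*Moreover, $\kappa(w):=\frac1{4\pi}\int_{\mathbb R}(y-1-\log y)\,dx$ tends to $1/8$ along profiles approximating the weights of Theorem 1.*

Lemma 3 is proved in Appendix B, and Lemma 2 in Appendix C.

*Proof of Theorem 1.* Lemmas 1 and 2 give

$$
\mathcal D(Q)\le1-h_q\le\mathcal D_\beta-\frac{1-o(1)}{8q}. \tag{6}
$$

For the opposite bound, note that the Hessian of $\beta H$ dominates $\beta\sum_i ds_i^2/s_i^2$. The Brascamp–Lieb inequality (Appendix A) then gives, for any function $K$ of the gaps,

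$$
\mathrm{Var}_\beta K\le\beta^{-1}\,\mathbb E_\beta\sum_i(s_i\partial_iK)^2 . \tag{7}
$$

In particular $\mathrm{Var}_\beta G=O(N)$.

Let $m=\limsup_N\mathbb E_\beta G/N$ and $T=2-(G/N-m)/\varepsilon$. The thermal error tends to zero, while

$$
P_0(T>-1)\le e^{\beta N(m+3\varepsilon)}\,\mathbb E_0e^{-\beta G}=e^{\beta N(m+3\varepsilon)}Z_N(\beta)\,\mathbb E_\beta e^{\beta R}.
$$

Apply Lemma 3 with $b=u=\beta$ to both $m$ and the last factor, and let $\varepsilon\to0$. This gives $\mathcal D(Q)\ge\mathcal D_\beta-(\kappa(w)+o(1))/q$. Letting $\kappa(w)\to1/8$ and comparing with (6) proves both parts of (4). ∎

### 3.3 Raw spectra

An unknown bandwidth can mislead a network, as observed in [2]. We now compute the cost of being insensitive to the density of states.

**Theorem 2.** *For every $\beta>0$, as $Q\to\infty$,*

$$
\mathcal D_\beta-\mathcal D^{\rm raw}(Q)\sim\frac9{8Q}. \tag{8}
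$$

*This is achieved by networks that see only spacing ratios. The upper bound on $\mathcal D^{\rm raw}(Q)$ already holds if only the overall energy scale is unknown.*

Put $r_j=\log(s_{j+1}/s_j)$ and $\ell_n=\log(S_n/n)$. The factor nine comes from the following lemma, proved in Appendix C.

**Lemma 4.** *Under $\nu_\beta$, the sequence $\mathrm{Ent}(\ell_n\,|\,r_1,\dots,r_{n-1})+\log n$ has a finite limit.*

*Proof of Theorem 2.* Define

$$
\tilde L_n=\mathrm{Ent}(r_1,\dots,r_{n-1})+n\,\mathbb E\log s_1=L_n-\mathrm{Ent}(\ell_n\,|\,r_1,\dots,r_{n-1}).
$$

The equality holds because $(\log s_j)_{j\le n}\mapsto(r_1,\dots,r_{n-1},\ell_n)$ has unit Jacobian. By (4) and Lemma 4, if $m/n\to\lambda\in(0,\infty)$, then

$$
\tilde L_m-\tilde L_n=(m-n)h+\Big(\frac18+1\Big)\log\lambda+o(1). \tag{9}
$$

The increments $\tilde h_n=\tilde L_n-\tilde L_{n-1}$ are non-increasing, because the ratios are stationary. Taking $\lambda\to1$ from either side in (9) gives $\tilde h_q-h\sim9/(8q)$. We will also use that $\mathbb E\ell_n^2$ and $|\mathbb E\ell_n|=\mathbb EV(S_n/n)$ are $O(n^{-2}\log n)$, by (A1) and (A3) below.

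**Upper bound.** Suppose the thermal error vanishes for every linear $\Phi$. Then $\bar g$ has mean at least 1 under every rescaling of $\nu_\beta$.

Multiply all gaps by a common factor $e^Z$, where $Z$ is an independent Gaussian of mean $-\tau^2/2$ and variance $\tau^2=q^{-3/2}$. The resulting stationary law $\nu'$ satisfies the hypotheses of Lemma 1. For $q\le n\le2q$, its block entropy is

$$
L'_n=\tilde L_n+\mathrm{Ent}(\ell_n+Z\,|\,r_1,\dots,r_{n-1})-\frac{n\tau^2}2=\tilde L_n+\frac12\log(2\pi e\tau^2)+o(1).
$$

Indeed, the middle entropy lies between the Gaussian entropies for the variances $\tau^2$ and $\tau^2+\mathbb E\ell_n^2=\tau^2(1+o(1))$.

The increments of $L'_n$ are non-increasing. So (9), with $m=\lfloor\lambda q\rfloor$ and $\lambda\downarrow1$, gives $L'_q-L'_{q-1}\ge h+(9/8-o(1))/q$. Lemma 1 now yields the upper bound.

**Lower bound.** Fix $q$ and $\varepsilon>0$. Choose a conditional density $\varrho(r_{q-1}|r_1,\dots,r_{q-2})$ proportional to $e^{\phi-|r_{q-1}|}$, with $\phi$ bounded and Lipschitz, such that

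$$
\mathbb E\log\varrho\ge-\mathrm{Ent}(r_{q-1}\,|\,r_1,\dots,r_{q-2})-\varepsilon .
$$

Such a choice exists by the variational formula for relative entropy. Put

$$
g_0=\log\varrho+\ell_q-\frac1q\sum_{j=1}^q\log s_j .
$$

This is a Lipschitz function of the $r_j$ alone. Its sum $K$ over all $N$ windows equals $\sum\log\varrho+A_1-A_q$, which is at most $\sum\log\varrho+A_1$.

In the coordinates $r_1,\dots,r_{N-1}$, the law $P_0$ has density $(N-1)!\,N^{-N}e^{-A_1}$. Bound each of the $q-1$ factors $\varrho$ that involve $r_N$ by $Ce^{-|r_j|}$, where $r_j$ is the variable it predicts. Integrating the remaining factors in turn gives $\mathbb E_0e^K\le e^{-N+o(N)}$.

Under $P_\beta$, (7) shows that $K/N\to\nu_\beta(g_0)$ in probability. A threshold just below this value achieves exponents arbitrarily close to

$$
1+\nu_\beta(g_0)\ge1-\tilde h_q-\varepsilon-O(q^{-2}\log q).
$$

Finally, the raw gaps are $s_j\Phi'(t_j)$ for some increasing points $t_j$. The log-ratios therefore change by a total of at most twice the variation of $\log\Phi'$, and $K$ changes by $O(1)$. So the same exponent holds for every $\Phi$. Let $\varepsilon\to0$. ∎

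### 3.4 Accuracy with both phases equally likely

The misclassification rate on a balanced test set is governed by $\mathcal C(Q)$.

**Theorem 3.** *For every $\beta>0$,*

$$
\frac18\Big(1-\frac{b_*}\beta\Big)\le\liminf_{Q\to\infty}Q\,[\mathcal C_\beta-\mathcal C(Q)]\le\limsup_{Q\to\infty}Q\,[\mathcal C_\beta-\mathcal C(Q)]<\infty .
$$

*Proof.* If $a_\beta>d_\beta(b)$, then (3) forces $P_b(T<1)\to0$. Lemmas 1 and 2 therefore give

$$
\mathcal C(Q)\le\max\Big\{d_\beta(b),\ d_0(b)-\frac{1-o(1)}{8q}\Big\}.
$$

We have $d_0'=bp''$ and $d_\beta'=-(\beta-b)p''$. The choice $b=b_*+1/(8q\beta p''(b_*))$ proves the first inequality.

For the last inequality, take $b=b_*$ and $\delta=b/(2\beta)$. Let $w=1$ on $(0,\delta)$ and $w=1/(1-\delta)$ on $[\delta,1]$. For $T=(e(b)-G/N)/\varepsilon$, Markov's inequality gives

$$
P_0(T>-1)\le e^{bN(e(b)+\varepsilon)}Z_N(b)\,\mathbb E_be^{bR},
$$

$$
P_\beta(T<1)\le e^{-(\beta-b)N(e(b)-\varepsilon)}\frac{Z_N(b)}{Z_N(\beta)}\,\mathbb E_be^{-(\beta-b)R}.
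$$

Lemma 3 applies with both $u=b$ and $u=b-\beta$. Both exponents are thus at least $\mathcal C_\beta-O(1/q)-O(\varepsilon)$. ∎

## 4. Conclusion

Higher-order level spacings are asymptotically optimal filters for separating Poisson from Wigner–Dyson statistics in unfolded spectra. A network that sees $Q$ levels loses $1/(8Q)$ in the error exponent, independently of the symmetry class. Without unfolding it needs nine times the width for the same performance.

These results concern the standard ensembles for the two phases. They do not show that a particular spin chain follows those ensembles, or that gradient descent finds the optimum. The sharp constant in Theorem 3 remains open, as does a closed form for the optimal network in Theorem 2.

## Appendix A. Fluctuation estimates

Consider the measure proportional to $e^{-U}P_0$, where $U=\sum_kc_kA_k$. We assume $0\le c_k\le c_+$ for all $k$, and $c_k\ge c_->0$ for $k\le q$. The ensemble $P_b$ is the case $c_k=b$, $q=\infty$. Constants depend only on $c_\pm$.

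With $(M_kv)_i=k^{-1}\sum_{j=i}^{i+k-1}v_j$, the Hessian is

$$
U''(v,v)=\sum_kc_k\sum_i(M_kv)_i^2\,(k/S_{i,k})^2 .
$$

The measure is therefore log-concave. We use three standard facts about such measures.

- The Brascamp–Lieb inequality [16] states that $\mathrm{Var}\,K\le\mathbb E\sup_v(\nabla K\cdot v)^2/U''(v,v)$.
- A nonnegative log-concave variable has second moment at most twice its squared mean. Centred moments of order $r$ are at most $C_r$ times the $r$th power of the standard deviation [17].
- A log-concave density on $\mathbb R^n$ is at most $e^{n-\mathrm{Ent}}$ [18].

**Small gaps.** Since $0\le U\le c_+H$, the relative entropy with respect to $P_0$ is at most $-\log Z_N(c_+)\le CN$. Block entropies are concave in the block length, so $\mathrm{Ent}(s_1,\dots,s_n)\ge-Cn$. The density of $n$ gaps is thus at most $C^n$, and $P(S_5<x)\le Cx^5$. Splitting $S_k$ into blocks of five and using Jensen's inequality gives

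$$
\mathbb E(k/S_k)^4\le C\qquad(k\ge5). \tag{A1}
$$

**Upper bound on the power spectrum.** The covariance matrix of the gaps is circulant. Let $f(\omega)$ be its eigenvalue at a nonzero frequency $\omega\in(2\pi/N)\mathbb Z$, $|\omega|\le\pi$. Put

$$
\sigma_k^2=\mathrm{Var}\,S_k,\qquad m_k(\omega)=\frac{\sin^2(k\omega/2)}{k^2\sin^2(\omega/2)},\qquad\Lambda(\omega)=\sum_kc_km_k(\omega).
$$

We also write $\Lambda$ for the circulant matrix with this symbol. The terms with $k\le\min(q,\pi/|\omega|)$ show that $\Lambda\ge C^{-1}\min(q,1/|\omega|)$.

Let $\gamma_k=c_k/(1+\sigma_k^2/k^2)\ge c_k/2$ and $\Lambda^-=\sum_k\gamma_km_k$. A real Fourier mode $\varphi$ of frequency $\omega$ satisfies $\varphi\cdot v=\sum_k\gamma_k\,M_k\varphi\cdot M_kv/\Lambda^-$. By Cauchy–Schwarz,

$$
\frac{(\varphi\cdot v)^2}{U''(v,v)}\le\frac1{(\Lambda^-)^2}\sum_{k:\,c_k>0}\frac{\gamma_k^2}{c_k}\sum_i(M_k\varphi)_i^2\,\frac{S_{i,k}^2}{k^2}.
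$$

The right side has mean $\|\varphi\|^2/\Lambda^-$. The Brascamp–Lieb inequality therefore gives

$$
f\le1/\Lambda^-\le2/\Lambda\le C(|\omega|+1/q). \tag{A2}
$$

Since $\sigma_k^2=k^2N^{-1}\sum_\omega m_kf$, it follows that

$$
\sigma_k^2\le C(\log2k+k/q). \tag{A3}
$$

**A transport estimate.** For a vector $v$ with zero sum, define

$$
X_j=s_j\sum_{i=j-4}^{j}\frac{v_i}{S_{i,5}},\qquad \xi=X\cdot\nabla U-\mathrm{div}\,X .
$$

The field $X$ is tangent to the simplex and to its faces. Integration by parts gives $\mathbb E\,\xi K=\mathbb E\,X\cdot\nabla K$. We claim that for every $\varepsilon>0$,

$$
\mathbb E\xi^2\le(1+\varepsilon)\,v\cdot\Lambda v+C_\varepsilon\|v\|^2. \tag{A4}
$$

Integrating by parts twice gives $\mathbb E\xi^2=\mathbb E[U''(X,X)+\mathrm{tr}(\nabla X)^2]$. The singularities are $O(S_{i,5}^{-2})$, which is integrable by (A1). We bound the terms in turn.

The matrix $\nabla X$ is banded, with entries bounded by sums of nearby $|v_i|/S_{i,5}$. So the trace contributes at most $C\|v\|^2$.

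In $U''(X,X)$, the sum of $X_j$ over a window divided by $S_{i,k}$ is a weighted average of the $X_j/s_j$. So the terms with $k$ below a fixed $k_0$ contribute at most $C_{k_0}\|v\|^2$.

For $k\ge k_0$, the window sum equals $k(M_kv)_i$ plus an error bounded by the $|v_l|$ within four sites of the two ends. By (A1), the squared errors contribute at most $C\|v\|^2\sum_kk^{-2}$. Finally, $\mathbb E(k/S_k)^2\to1$ uniformly as $k\to\infty$, by (A1) and (A3). Taking $k_0$ large proves (A4).

We need one variant for $P_b$. Suppose $v=1/n$ on $W=\{1,\dots,n\}$, and $v=0$ on the five sites on either side. Replace the terms $i\in W$ in the definition of $X$ by the field $X_j=s_j/S_n$, $j\in W$.

The new block contributes $(n-1)\,\mathbb ES_n^{-2}=O(1/n)$ to the trace. A window end at $j\in W$ produces the error $S_j/S_n-j/n$, of modulus at most $(|S_j-j|+|S_n-n|)/n$. By (A3) its $L^4$ norm is $O(\sqrt{\log n}/n)$. Hence (A4) holds with an additional term $C_\varepsilon(\log n)/n$.

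**The sharp power spectrum.** Take $v_j=\cos\omega j$ and $Y=v\cdot s$. Then $X\cdot\nabla Y=(1+O(|\omega|))\|v\|^2$. Cauchy–Schwarz applied to $\mathbb E\,\xi(Y-\mathbb EY)$ gives

$$
f\ge\frac{1-C|\omega|}{(1+\varepsilon)\Lambda+C_\varepsilon}.
$$

By (A3), we also have $\Lambda^-\ge\Lambda/(1+\varepsilon)-C_\varepsilon$. Together with (A2), this shows that

$$
f(\omega)\Lambda(\omega)\to1\quad\text{as }\omega\to0,\ q\to\infty,\ \text{uniformly in }N. \tag{A5}
$$

**An entropy bound.** Suppose $Y$ is linear, $X\cdot\nabla Y\ge x_0>0$, and $X$ leaves the variables $Z$ unchanged. Then the following version of Stam's inequality [19] holds:

$$
\mathrm{Ent}(Y|Z)\ge\tfrac12\log\big(2\pi e\,x_0^2/\mathbb E\xi^2\big). \tag{A6}
$$

To see this, let $\Psi(\cdot,Z)$ be the increasing map that sends the conditional law of $Y$ to the standard Gaussian. A change of variables gives $\mathbb E\log\partial_Y\Psi=\frac12\log2\pi e-\mathrm{Ent}(Y|Z)$. Integrating by parts with $\Psi$ truncated, and then removing the truncation, gives

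$$
(\mathbb E\xi^2)^{1/2}\ge\mathbb E\,\xi\Psi\ge x_0\,\mathbb E\,\partial_Y\Psi\ge x_0\exp\big(\mathbb E\log\partial_Y\Psi\big).
$$

## Appendix B. Derivation of Lemma 3

**The two limits.** Write $w_k=w(k/q)$. The derivative of $\log\mathbb E_be^{uR}$ in $u$ is the mean of $R$ under the weights $c_k=b-u(1-w_k)$. These weights satisfy the assumptions of Appendix A along the whole segment from $0$ to $u$.

We have $|V(z)-(z-1)^2/2|\le C|z-1|^3(1+1/z)$. Hence (A1) gives $\mathbb EA_k/N=\sigma_k^2/(2k^2)+O(\sigma_k^3/k^3)$ for $k\ge5$. Only indices $k$ larger than a fixed multiple of $q$ occur in $R$, so (A3) yields

$$
\frac{\mathbb ER}N=\frac1{2N}\sum_\omega f(\omega)\Theta(\omega)+O\big(q^{-2}\log^{3/2}q\big),\qquad\Theta=\sum_k(1-w_k)m_k .
$$

The function $\eta(t)=(1-w(t))/t^2$ has bounded variation and zero integral on $(0,\infty)$. Thus $\sum_k(1-w_k)k^{-2}=O(q^{-2})$, and Abel summation gives $\sum_k(1-w_k)k^{-2}\cos k\omega=O(q^{-2}/|\omega|)$. Combined with the trivial bound $|\Theta|\le C/|\omega|$, these give

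$$
|\Theta(\omega)|\le\frac C{|\omega|}\min\{1,(q\omega)^{-2}\}.
$$

Put $\omega=x/q$. Riemann sums give, locally uniformly in $x\neq0$,

$$
\frac\Theta q\to\frac\pi{|x|}(1-y),\qquad\frac\Lambda q\to\frac\pi{|x|}\big(b-u(1-y)\big).
$$

By (A2), $|f\Theta|\le C/x^2$ for $|x|\ge1$. For $|x|\le1$ we have $\Lambda\ge C^{-1}[(b-u)/|\omega|+q]$, and so $|f\Theta|\le C/(b-u+|x|)$. These bounds are integrable jointly in $(u,x)$, including at $u=b$. They decrease in $|x|$, so they also control the finite-$N$ sums.

By (A5) and dominated convergence,

$$
\frac qN\,\mathbb ER\to\frac1{4\pi}\int_{\mathbb R}\frac{1-y}{b-u(1-y)}\,dx\qquad(u<b),
$$

and this may be integrated in $u$. Both limits of the lemma follow.

**The constant 1/8.** Let $\alpha(t)=\sqrt{(1-t)/t}$ on $(0,1)$. This is the scaling form of the finite predictor for fractional noise with $d=-1/2$ [9]. For $\mathrm{Re}\,z\ge0$, put

$$
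F(z)=\sqrt{\frac z\pi}\int_0^1\alpha(t)e^{-zt}dt=\frac{\sqrt{\pi z}}2\,e^{-z/2}\big[I_0(z/2)+I_1(z/2)\big],
$$

$$
y_*(x)=|F(ix)|^2=\frac{\pi|x|}4\big[J_0(x/2)^2+J_1(x/2)^2\big].
$$

The Bessel asymptotics give $F=1+O(1/|z|)$ in the half-plane, and $F=1-1/(4z)+O(z^{-2})$ for real $z\to\infty$.

The function $F$ has no zeros except at $z=0$. Indeed, $z\int_0^1\alpha e^{-zt}dt=\int_0^1(1-e^{-zt})(-\alpha')\,dt$ has positive real part. So $\log|F|$ and $\mathrm{Re}\,F$ are the Poisson integrals of their boundary values. With $k_z(x)=z^2/(z^2+x^2)$ and real $z\to\infty$,

$$
\int k_z\log y_*\,dx=2\pi z\log F(z)\to-\frac\pi2,\qquad
\int k_z\,(1-\mathrm{Re}\,F(ix))\,dx=\pi z(1-F(z))\to\frac\pi4 .
$$

Also

$$
\int_0^{2a}y_*\,dx=\pi\big[a^2(J_0(a)^2+J_1(a)^2)-aJ_0(a)J_1(a)\big]=2a+o(1),
$$

so $\int k_z(y_*-1)\,dx\to0$. Monotone convergence now gives

$$
\int_{\mathbb R}(y_*-1-\log y_*)\,dx=\frac\pi2,\qquad\int_{\mathbb R}|1-F(ix)|^2dx=\frac\pi2. \tag{B1}
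$$

It remains to identify the weights. We have $y_*=(2|x|/\pi)\int_0^1\rho(t)\cos xt\,dt$, where $\rho(t)=\int_0^{1-t}\alpha(r)\alpha(r+t)\,dr$. Symmetrizing under $r\mapsto1-t-r$ and putting $v=2r+t-1$ gives

$$
\rho(t)=\int_0^{1-t}\frac{(1-t^2+v^2)\,dv}{\sqrt{((1-t)^2-v^2)((1+t)^2-v^2)}}
=2\mathbf K(\lambda)-(1+t)\mathbf E(\lambda),\qquad\lambda=\frac{1-t}{1+t}.
$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. By Landen's transformation, $\rho=\mathbf K(t')-\mathbf E(t')$ with $t'=\sqrt{1-t^2}$.

Hence $\rho'=-\mathbf E(t')/t$ and $\rho''=w_*/t^2$, with $\rho(1)=0$ and $\rho'(1)=-\pi/2$. Two integrations by parts give

$$
y_*(x)=\frac2{\pi|x|}\Big[\int_0^1w_*(t)\frac{1-\cos xt}{t^2}\,dt+\frac\pi2(1-\cos x)\Big].
$$

The same formulas give $\int_0^1(w_*-1)t^{-2}dt=1-\pi/2$.

Define a profile $w_\delta$ to be $1$ on $(0,\delta)$ and $w_*$ on $[\delta,1]$, plus a constant on $[1-\delta,1]$ that is fixed by the normalization. As $\delta\to0$, the added mass tends to $\pi/2$, so $y_\delta\to y_*$ pointwise.

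The norms $\|\eta_\delta\|_{L^1}$ stay bounded, so $|y_\delta-1|\le C/|x|$. Since $w_\delta\ge\pi/4$ and its integral stays bounded, $C^{-1}\min(1,|x|)\le y_\delta\le C$. Dominated convergence and (B1) give $\kappa(w_\delta)\to1/8$. ∎

## Appendix C. Derivation of Lemmas 2 and 4

We work under $P_b$, letting $N\to\infty$ before $n\to\infty$. Put $\|\varphi\|_\pm^2=\frac1{2\pi}\int|x|^{\pm1}|\hat\varphi(x)|^2dx$. These norms are dual, with $\|\cdot\|_+$ defined on functions modulo constants.

Let $\varphi\in C_c^\infty(\mathbb R)$. Let $v$ be piecewise smooth, of compact support and zero integral, and put $v_j=\int_{(j-1)/n}^{j/n}v$. We have $\Lambda(\omega)\sim\pi b/|\omega|$ as $\omega\to0$. So (A2), (A4), (A5) and dominated convergence give

$$
\mathrm{Var}\sum_j\varphi(j/n)s_j\le\frac{\|\varphi\|_+^2}{\pi b}+o(1),\qquad\mathbb E\xi^2\le\pi b\,\|v\|_-^2+o(1). \tag{C1}
$$

The errors are locally uniform in $b$.

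**Proof of Lemma 2.** Fix $\delta\in(0,1)$ and $\varphi\in C_c^\infty(0,\infty)$. Fix $v\in C_c^\infty(\mathbb R\setminus[\delta,1])$ with $\int v=0$ and $\int_0^\delta\varphi v>0$.

Let $W_1,W_2,W_3$ be the blocks of gaps with $j/n$ in $(0,\delta]$, $(\delta,1]$ and $(1,K]$, where $K$ exceeds the support of $\varphi$. Choose $n\sim q/(1-\delta)$ with $|W_2|\ge q$. Since $h_n$ is non-increasing and at least $h$, the conditional mutual information satisfies

$$
I(W_1;W_3|W_2)=\mathrm{Ent}(W_1|W_2)-\mathrm{Ent}(W_1|W_2,W_3)\le\delta n\,(h_q-h).
$$

Let $Y=\sum_j\varphi(j/n)s_j$, and let $Y_1$ be its part in $W_1$. Data processing gives

$$
I(W_1;W_3|W_2)\ge\mathrm{Ent}(Y_1|W_2)-\mathrm{Ent}(Y_1|W_2,W_3)\ge\mathrm{Ent}(Y_1|W_2)-\mathrm{Ent}(Y).
$$

For large $n$, the field $X$ built from $v$ vanishes on $W_2$. It also satisfies $X\cdot\nabla Y_1=\int_0^\delta\varphi v+O(1/n)$, with a deterministic error bound. Apply (A6) to the first entropy and the Gaussian upper bound to the second. By (C1),

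$$
\delta n\,(h_q-h)\ge\frac12\log\frac{\big(\int_0^\delta\varphi v\big)^2}{\|\varphi\|_+^2\,\|v\|_-^2}-o(1). \tag{C2}
$$

Note that $b$ has cancelled. We now show that the ratio in (C2) can be made at least $1+\delta/4$, up to an arbitrarily small error.

Let $\partial^{1/2}$ be the causal half-derivative, with Laplace symbol $\sqrt z$, so that $\|\chi\|_+=\|\partial^{1/2}\chi\|_{L^2}$. Let $\psi\in L^2(0,\infty)$ have Laplace transform $1-F$. Equivalently, $\psi=\delta_0-\pi^{-1/2}\partial^{1/2}\alpha$, where $\delta_0$ is the Dirac mass. This function has three properties.

1. $\|\psi\|_{L^2}^2=1/4$, by (B1).

2. $\psi\ge1/4$ on $(0,1)$. There the half-integral of $\alpha/\sqrt\pi$ equals $(2/\pi)\mathbf E(\sqrt t)$, so
$$
\psi(t)=\frac1\pi\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{\sqrt{1-t\sin^2\theta}}\ge\frac14 .
$$

3. $\int\psi\,\partial^{1/2}\chi=0$ for every $\chi\in H^{1/2}$ supported in $[0,1]$. By density it suffices to take $\chi\in C_c^\infty(0,1)$. The Dirac term vanishes by causality. The other term is a multiple of the pairing of $\chi'$ with the Hilbert transform of $\alpha$. It vanishes because $\mathrm{p.v.}\int_0^1\alpha(r)(t-r)^{-1}dr=\pi$ is constant on $(0,1)$.

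By Hilbert-space duality, $\sup_v(\int_0^\delta\varphi v)^2/\|v\|_-^2$ is the minimum of $\|\chi\|_+^2$ over all $\chi$ supported in $[0,1]$ that equal $\varphi$ on $(0,\delta)$.

Put $\zeta=\partial^{1/2}\varphi$. For any such $\chi$, causality gives $\partial^{1/2}\chi=\zeta$ on $(0,\delta)$. Property 3 then gives $\int_\delta^\infty\psi\,\partial^{1/2}\chi=-\int_0^\delta\psi\zeta$. By Cauchy–Schwarz and property 1,

$$
\|\chi\|_+^2\ge\int_0^\delta\zeta^2+4\Big(\int_0^\delta\psi\zeta\Big)^2 .
$$

We can make $\zeta$ arbitrarily close in $L^2$ to the indicator of $(0,\delta)$. To do so, take the half-integral of a smooth approximation supported in $(0,\delta)$, and cut it off smoothly at a large distance $a$. The tail decays like $t^{-1/2}$, so the cut-off costs $O(a^{-1/2})$ in $\|\cdot\|_+$.

In this limit $\|\varphi\|_+^2\to\delta$. By property 2, the lower bound on $\|\chi\|_+^2$ becomes at least $\delta+\delta^2/4$. So (C2) gives

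$$
\liminf_{q\to\infty}q\,(h_q-h)\ge\frac{1-\delta}{2\delta}\log\Big(1+\frac\delta4\Big).
$$

The right side tends to $1/8$ as $\delta\to0$. ∎

**Proof of Lemma 4.** Write $r=(r_1,\dots,r_{n-1})$ and

$$
\gamma=\inf\Big\{\|\varphi\|_+^2:\ \varphi\in C_c^\infty(0,1),\ \textstyle\int\varphi=1\Big\}>0 .
$$

We may restrict to $\varphi\ge0$, since passing to $|\varphi|$ does not increase the norm.

For such $\varphi$, the variable $Y=\sum_j\varphi(j/n)s_j$ equals $S_n$ times a function of $r$. Hence

$$
\mathrm{Ent}(\ell_n|r)=\mathrm{Ent}(\log Y|r)\le\mathrm{Ent}(Y)-\mathbb E\log Y .
$$

We have $Y/n\to1$ in $L^2$, and $n/Y$ is bounded in $L^4$ by (A1). So $\mathbb E\log Y=\log n+o(1)$. By (C1), the upper limit of $\mathrm{Ent}(\ell_n|r)+\log n$ is at most $\frac12\log(2e\gamma/\beta)$.

For the lower limit, take $v=\mathbf 1_{(0,1)}+v_0$, where $v_0\in C_c^\infty(\mathbb R\setminus[0,1])$ and $\int v_0=-1$. Use the variant of $X$ from Appendix A. It leaves $r$ unchanged and satisfies $X\cdot\nabla S_n=1$. By (A6) and (C1),

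$$
\mathrm{Ent}(\ell_n|r)+\log n=\mathrm{Ent}(S_n|r)-\mathbb E\ell_n\ge\frac12\log\frac{2e}{\beta\|v\|_-^2}-o(1).
$$

By duality, $\inf_{v_0}\|v\|_-^2$ is the supremum of $(\int_0^1\chi)^2/\|\chi\|_+^2$ over $\chi$ supported in $[0,1]$. This supremum is $1/\gamma$, so the two limits agree. ∎

## References

1. V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).
2. R. Kausar, W.-J. Rao and X. Wan, *Learning what a machine learns in a many-body localization transition*, arXiv:2005.00721.
3. M. L. Mehta and F. J. Dyson, J. Math. Phys. **4**, 713 (1963).
4. S. H. Tekur, U. T. Bhosale and M. S. Santhanam, arXiv:1806.05958; W.-J. Rao, arXiv:2005.08721.
5. R. Shir, P. Martinez-Azcona and A. Chenu, arXiv:2504.20134.
6. E. Bogomolny, U. Gerland and C. Schmit, Eur. Phys. J. B **19**, 121 (2001); P. Sierant and J. Zakrzewski, Phys. Rev. B **101**, 104201 (2020).
7. J. Arnold and F. Schäfer, arXiv:2203.06084.
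8. P. Falk, C. Räth, M. Lange, A. Raulf and M. A. Klatt, arXiv:2612.31014.
9. J. R. M. Hosking, Biometrika **68**, 165 (1981); A. Inoue, Ann. Appl. Probab. **12**, 1471 (2002); survey: N. M. Babayan and M. S. Ginovyan, arXiv:2210.06603.
10. F. C. Alcaraz and M. A. Rajabpour, arXiv:1305.1239; J.-M. Stéphan, arXiv:1403.6157.
11. P. Bourgade, L. Erdős and H.-T. Yau, arXiv:1104.2272; M. Erbar, M. Huesmann and T. Leblé, arXiv:1812.06929; J. Boursier, arXiv:2112.05881.
12. F. J. Dyson, J. Math. Phys. **3**, 140 (1962); I. J. Good, J. Math. Phys. **11**, 1884 (1970).
13. B. Valkó and B. Virág, *Palm measures for Dirac operators and the Sine beta process*, arXiv:2207.10626.
14. M. Cule and R. Samworth, Electron. J. Stat. **4**, 254 (2010).
15. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
16. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
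17. L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).
18. S. Bobkov and M. Madiman, IEEE Trans. Inf. Theory **57**, 4940 (2011).
19. A. J. Stam, Inf. Control **2**, 101 (1959).
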